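\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\newcommand\HH{\mathrm{H}}
\newcommand\m{\mathfrak{m}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\ks{{k^{\mathrm{s}}}}
\newcommand\Ls{{L^{\mathrm{s}}}}
\newcommand\Cs{{C^{\mathrm{s}}}}
\newcommand\Gs{{\Gamma^{\mathrm{s}}}}

\begin{document}

\title{Explicit Selmer groups without the Weil pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^p=f(x)$ over a global field containing a
primitive $p$-th root of unity~$\zeta$, and put $\phi=1-\zeta$. Under a local
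hypothesis, Stoll and van Luijk embedded the $\phi$-Selmer group of~$J$ in an
explicit group, in such a way that the descent map becomes evaluation of the
functions $x-T$ and~$y$. We give a short proof of their theorem that needs
neither generalized Jacobians nor any form of the Weil pairing. It consists in
writing a divisor as $\phi E+\dv(h)$ and evaluating $h$ at the fixed points
of~$\zeta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $k$ be a field that contains a primitive $p$-th root
of unity~$\zeta$, so that its characteristic is not~$p$. Write $\ks$ for a
separable closure and $G_k$ for its Galois group over~$k$. Consider a
nonconstant polynomial
\[
  f = c\prod_{\omega\in\Omega}(x-\omega)^{a_\omega}\in k[x],
  \qquad \Omega\subset\ks,\quad 1\le a_\omega<p,
\]
whose degree is a multiple of~$p$, say $\deg f=pe$. Let $C$ be the smooth
projective model of $y^p=f(x)$ and $J$ its Jacobian. The automorphism
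$(x,y)\mapsto(x,\zeta y)$ of~$C$, also called~$\zeta$, gives an isogeny
$\phi=1-\zeta$ of~$J$, and hence an injective connecting map
\[
  \delta_\phi\colon J(k)/\phi J(k)\to \HH^1(G_k,J[\phi]).
\]
When $k$ is a global field, the Selmer group $\Sel^\phi(J,k)$ consists of the
classes on the right whose restriction to each completion~$k_v$ comes from a
point of~$J(k_v)$. To compute with it, one wants a description that does not
involve cocycles.

Let $L=k[T]/\prod_\omega(T-\omega)$. We view $\theta\in L$ as the family
$(\theta_\omega)_\omega$ of its values at the roots of~$f$, and define its
weighted norm to be $N(\theta)=\prod_\omega\theta_\omega^{a_\omega}\in k$.
Extending work of Cassels~\cite{Cassels} in genus two, Poonen and
Schaefer~\cite{PS} related $\delta_\phi$ to the map $(x-T)$, with values in
$L^*/{L^*}^pk^*$, that evaluates the function $x-T$ on $k$-rational divisors.
This describes the Selmer group up to a kernel of order $1$ or~$p$. Stoll and van
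Luijk~\cite{SvL} removed the kernel by evaluating $y$ as well. They use the group
\[
  \Gamma=\{(\delta,n)\in L^*\times k^* \mid N(\delta)=n^p\},
\]
which goes back to Flynn, Testa and van Luijk~\cite{FTL}, and the homomorphisms
\[
  \chi\colon L^*\to\Gamma,\quad \theta\mapsto(\theta^p,N(\theta)),
  \qquad\qquad
  \iota\colon k^*\to\Gamma,\quad a\mapsto(a,a^e).
\]
Our purpose is to give a simpler proof of their result
\cite[Theorems 1.1 and~5.1]{SvL}, which reads as follows.

\begin{thm}[Stoll and van Luijk]\label{mainthm}
Suppose that $k$ is a global field and that $C$ has a $k_v$-rational divisor
class of degree~$1$ for every place~$v$. Then evaluation of $x-T$ and~$y$ defines
a homomorphism $(x-T,y)\colon J(k)\to\Gamma/\chi(L^*)\iota(k^*)$, which is a
composition
\[
  J(k)\to J(k)/\phi J(k)\xrightarrow{\delta_\phi}\Sel^\phi(J,k)
  \hookrightarrow\Gamma/\chi(L^*)\iota(k^*).
\]
Followed by the projection to $L^*/{L^*}^pk^*$, it gives the map $(x-T)$. The
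image of $\Sel^\phi(J,k)$ is the explicit Selmer group, that is, the group of
classes that restrict to an element of $(x-T,y)(J(k_v))$ for every~$v$.
\end{thm}

The proof in~\cite{SvL} takes place on a generalized Jacobian of~$C$. It relies
on the description of the $\phi$-torsion of that group and on the extended Weil
pairing, both from \cite[Sections 6 and~7]{PS}. Creutz builds on it
in~\cite{Creutz13}, and carries the use of generalized Jacobians over to other
curves in~\cite{Creutz20}. Bruin, Poonen and Stoll
\cite[Sections 4 and~6, Appendix~A]{BPS} provide a second and much more general
route. It avoids generalized Jacobians, using Cartier duality and a comparison of
several definitions of the Weil pairing instead. On both routes a point is
divided by~$p$, and a pairing turns the resulting torsion points into roots of
unity.

We divide by~$\phi$, regarded as an operator on divisors. Even for $p=2$ this
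makes a difference, since $E-\zeta E$ and $2E$ are different divisors. If
\[
  D=\phi E+\dv(h),
\]
then $\phi E$ contributes nothing to $(x-T,y)(D)$. What is left is, up to the
image of~$\iota$, the image under~$\chi$ of the family $h(W)$ of values of~$h$ at
the ramification points. For $D=0$ this family describes the Galois
module~$J[\phi]$, and for a $k$-rational divisor~$D$ it
describes~$\delta_\phi$. Since one construction does both, no pairing is needed
to compare them. The argument depends on the automorphism~$\zeta$ and does not
replace the general theory of~\cite{BPS}.

Several ingredients come from earlier work. The module~$M$ below and the
description of~$J[\phi]$ by ramification points are those of
\cite[Section~6]{PS}. Proposition~\ref{cohom} is a variant of
\cite[Proposition~3.1]{SvL}, and the evaluation of $(x-T,y)$ on principal
divisors and the final use of the Brauer group also follow~\cite{SvL}. For $D=0$,
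the family $h(W)$ records how a lift of~$\zeta$ to an invariant line bundle acts
on the fibers over the fixed points. This is a classical device; see
\cite{Beauville,Dolgachev} for invariant line bundles on curves. Our contribution
is to use it to compute the descent map. All steps are proved here from the
textbook facts listed in Section~\ref{notation}.

Section~\ref{explicit} realizes $\Gamma/\chi(L^*)\iota(k^*)$ as a subgroup of a
cohomology group. Section~\ref{values} contains the argument just outlined. The
field~$k$ is arbitrary until Section~\ref{selmer}, where we prove
Theorem~\ref{mainthm}.

\section{Notation}\label{notation}

We write $\HH^i(A)$ for $\HH^i(G_k,A)$, so that $\Br(k)=\HH^2(\ks^*)$. Let $\Cs$
be the base change of~$C$ to~$\ks$, with function field $\kappa(\Cs)$, and let
$[D]$ denote the class of a divisor~$D$. Put $d=\#\Omega$ and
$\Ls=L\otimes_k\ks=\prod_\omega\ks$. The formulas of the introduction, read
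over~$\ks$, define a $G_k$-module $\Gs\subset\Ls^*\times\ks^*$ with
invariants~$\Gamma$, and extend $N$, $\chi$ and~$\iota$ to equivariant maps.

The map $x\colon C\to\PP^1$ is totally ramified at one point $W_\omega\in C(\ks)$
above each $\omega\in\Omega$ and is unramified elsewhere. By Riemann--Hurwitz,
the genus~$g$ of~$C$ satisfies $2g=(d-2)(p-1)$. Let $\m$ be the divisor of poles
of~$x$, which has degree~$p$. The automorphism~$\zeta$ fixes $\m$ and
each~$W_\omega$, and
\begin{equation}\label{divisors}
  \dv(x-\omega)=pW_\omega-\m,\qquad
  \dv(y)=\sum_\omega a_\omega W_\omega-e\,\m .
\end{equation}
Following~\cite{PS}, we call a divisor \emph{good} if its support avoids $\m$ and
all the~$W_\omega$. The groups of good divisors of degree zero on $C$ and~$\Cs$
are written $\Div^0_\perp C$ and $\Div^0_\perp\Cs$. They are stable
under~$\zeta$.

If $h$ is a nonzero function and $D$ a divisor with support disjoint from that of
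$\dv(h)$, we write $D=\sum n_QQ$ over an algebraic closure and put
$h(D)=\prod h(Q)^{n_Q}$. This is a product of norms from residue fields, so it
lies in any field over which $h$ and~$D$ are defined. For $h\in\kappa(\Cs)^*$
with good divisor we set
\[
  h(W)=\bigl(h(W_\omega)\bigr)_\omega\in\Ls^*.
\]
The map $h\mapsto h(W)$ is multiplicative, and it is equivariant because
$\sigma W_\omega=W_{\sigma\omega}$ for $\sigma\in G_k$. For
$D\in\Div^0_\perp\Cs$ we set
\[
  (x-T)(D)=\bigl((x-\omega)(D)\bigr)_\omega,\qquad
  (x-T,y)(D)=\bigl((x-T)(D),\,y(D)\bigr).
\]
As $\deg D=0$, we have $N((x-T)(D))=(c^{-1}y^p)(D)=y(D)^p$. So $(x-T,y)$ is a
homomorphism $\Div^0_\perp\Cs\to\Gs$, and it takes $\Div^0_\perp C$ to~$\Gamma$.
By definition, the map $(x-T)$ of~\cite{PS} sends the class of
$D\in\Div^0_\perp C$ to that of $(x-T)(D)$.

Besides Riemann--Roch, we use the following standard facts.
\begin{itemize}
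\item Every divisor on $C$ or~$\Cs$ is linearly equivalent, over the same field,
  to a good one. This is weak approximation in the function field.
\item Weil reciprocity: $u(\dv h)=h(\dv u)$ when the two divisors have disjoint
  supports \cite[Chapter~III]{SerreAG}.
\item Multiplication by~$p$ on $J(\ks)=\Pic^0\Cs$ is surjective, with kernel of
  order~$p^{2g}$ \cite[\S6]{Mumford}.
\item Hilbert's Theorem~90: the groups $\HH^1(\ks^*)$, $\HH^1(\Ls^*)$ and
  $\HH^1(\kappa(\Cs)^*)$ are trivial \cite[Chapter~X, \S1]{SerreLF}.
\item If $k$ is global, then $\Br(k)\to\prod_v\Br(k_v)$ is injective
  \cite[Theorem~8.1.17]{NSW}.
\end{itemize}

The operator $t=1+\zeta+\dots+\zeta^{p-1}$ takes a divisor of degree zero to the
pull-back of a divisor of degree zero on~$\PP^1$, which is principal. Thus
$J(\ks)$ is a module over the ring of $p$-th cyclotomic integers, in which
$\phi^{p-1}$ is a unit times~$p$. It follows that $\phi$ is surjective
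on~$J(\ks)$ and that
\begin{equation}\label{order}
  \#J[\phi]=p^{2g/(p-1)}=p^{d-2}.
\end{equation}

\section{An explicit group of cohomology classes}\label{explicit}

The kernel of $\chi\colon\Ls^*\to\Gs$ is
\[
  M=\Bigl\{(\zeta^{n_\omega})_\omega \Bigm|
     \sum_\omega a_\omega n_\omega\equiv0 \bmod p\Bigr\}.
\]
It has order $p^{d-1}$ and meets $\ks^*$ in $\mu_p=\langle\zeta\rangle$. We
regard $M/\mu_p$ as a subgroup of $\Ls^*/\ks^*$.

\begin{proposition}\label{cohom}
The sequence
\begin{equation}\label{tori}
  1\to M/\mu_p\to\Ls^*/\ks^*\xrightarrow{\chi}\Gs/\iota(\ks^*)\to1
\end{equation}
is exact, and its connecting map~$\delta_\chi$ fits in an exact sequence
\begin{equation}\label{brauer}
  1\to\Gamma/\chi(L^*)\iota(k^*)\xrightarrow{\delta_\chi}\HH^1(M/\mu_p)
  \xrightarrow{b}\Br(k).
\end{equation}
\end{proposition}

\begin{proof}
Given $(\delta,n)\in\Gs$, choose $\theta\in\Ls^*$ with $\theta^p=\delta$. Then
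$N(\theta)/n\in\mu_p$. Since $p\nmid a_\omega$, we can multiply one component
of~$\theta$ by a power of~$\zeta$ to get $N(\theta)=n$. So $\chi$ induces an
isomorphism $\Ls^*/M\to\Gs$. From $\chi(a)=\iota(a^p)$ for $a\in\ks^*$ we get
$\chi(\ks^*)=\iota(\ks^*)$, and the exactness of~\eqref{tori} follows.

Because $\iota$ is injective and $\HH^1(\ks^*)$ is trivial, the last two modules
in~\eqref{tori} have invariants $L^*/k^*$ and $\Gamma/\iota(k^*)$. We obtain the
exact sequence
\[
  L^*/k^*\xrightarrow{\chi}\Gamma/\iota(k^*)\xrightarrow{\delta_\chi}
  \HH^1(M/\mu_p)\to\HH^1(\Ls^*/\ks^*).
\]
Because $\HH^1(\Ls^*)$ is trivial, the connecting map
$\HH^1(\Ls^*/\ks^*)\to\HH^2(\ks^*)=\Br(k)$ is injective. Composing with it
gives~$b$.
\end{proof}

\section{Evaluating at the ramification points}\label{values}

\begin{lemma}\label{key}
If $D,E\in\Div^0_\perp\Cs$ and $D=\phi E+\dv(h)$, then
\[
  (x-T,y)(D)\equiv\chi(h(W)) \mod \iota(\ks^*).
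\]
\end{lemma}

\begin{proof}
Replacing $E$ by $\zeta E$ leaves $(x-T)(E)$ unchanged and multiplies $y(E)$ by
$\zeta^{\deg E}=1$. Hence $(x-T,y)(\phi E)=1$. The divisor of~$h$ is good, so
Weil reciprocity and~\eqref{divisors} give
\[
  (x-T,y)(\dv h)=\bigl(h(W)^p\,h(\m)^{-1},\ N(h(W))\,h(\m)^{-e}\bigr)
  =\chi(h(W))\,\iota(h(\m))^{-1}. \qedhere
\]
\end{proof}

We first apply the lemma with $D=0$.

\begin{proposition}\label{epsilon}
There is an isomorphism of $G_k$-modules $\epsilon\colon J[\phi]\to M/\mu_p$
given by
\[
  \epsilon([E])=h(W)\bmod\ks^*
  \qquad\text{whenever $E\in\Div^0_\perp\Cs$ and $\phi E+\dv(h)=0$.}
\]
\end{proposition}

\begin{proof}
For $u\in\kappa(\Cs)^*$ put $u^\phi=u/(u\circ\zeta^{-1})$, so that
$\dv(u^\phi)=\phi\dv(u)$. If $u$ is a unit at the fixed point~$W_\omega$, then
$u^\phi(W_\omega)=1$. The function~$y$ has order~$a_\omega$ there, and
$y^\phi=\zeta$. Writing $u=y^n\cdot(u/y^n)$, we see that
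\begin{equation}\label{fixed}
  u^\phi(W_\omega)=\zeta^n\qquad\text{if $u$ has order $a_\omega n$ at $W_\omega$.}
\end{equation}

Every class in $J[\phi]$ has a good representative~$E$, and $E$ determines~$h$ up
to a constant. Another good representative has the form $E-\dv(u)$ with $\dv(u)$
good. It leads to $hu^\phi$ in place of~$h$, and $u^\phi(W)=1$. So the formula
defines a map $J[\phi]\to\Ls^*/\ks^*$, which is an equivariant homomorphism
because $\phi$, $\dv$ and $h\mapsto h(W)$ are. By Lemma~\ref{key} with $D=0$ and
the exactness of~\eqref{tori}, its image lies in $M/\mu_p$.

Now let $(\zeta^{n_\omega})_\omega\in M$, with $\sum_\omega a_\omega n_\omega=pr$.
The divisor $R=\sum_\omega a_\omega n_\omega W_\omega-r\m$ has degree zero and
satisfies $\phi R=0$. Choose $u$ so that $E=R-\dv(u)$ is good. Then
$\phi E+\dv(u^\phi)=0$, and $u$ has order $a_\omega n_\omega$ at~$W_\omega$. By
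\eqref{fixed}, $\epsilon([E])$ is the class of $(\zeta^{n_\omega})_\omega$. Thus
$\epsilon$ is surjective. By~\eqref{order}, both groups have order $p^{d-2}$, so
$\epsilon$ is bijective.
\end{proof}

Next we apply the lemma to a $k$-rational divisor. Let $\epsilon_*$ be the
isomorphism $\HH^1(J[\phi])\to\HH^1(M/\mu_p)$ induced by~$\epsilon$.

\begin{thm}\label{compare}
For every $D\in\Div^0_\perp C$ we have
$\delta_\chi\bigl((x-T,y)(D)\bigr)=\epsilon_*\delta_\phi([D])$.
\end{thm}

\begin{proof}
As $\phi$ is surjective on $J(\ks)$, we can write $D=\phi E+\dv(h)$ with
$E\in\Div^0_\perp\Cs$. By Lemma~\ref{key}, the left-hand side is the class of the
cocycle
\[
  \sigma\mapsto\sigma(h(W))/h(W)\bmod\ks^*.
\]
The right-hand side is the class of $\sigma\mapsto\epsilon([\sigma E-E])$. Since
$\sigma D=D$, we have
\[
  \phi(\sigma E-E)+\dv(\sigma(h)/h)=0,
\]
so the two cocycles are equal by the definition of~$\epsilon$.
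\end{proof}

\begin{rem}
Although we do not need this, $\epsilon$ is the isomorphism of
\cite[Proposition~4.1]{SvL}, so the embedding of the Selmer group obtained below
is the one constructed there. That isomorphism is characterized by
$\psi[D]\mapsto(x-T)(D)/h(W)$, where $\psi=-\sum_{i=1}^{p-1}i\zeta^i$ and
$D=\sum n_QQ$ is good with $pD=\dv(h)$. The function $w=\prod(x-x(Q))^{n_Q}$ has
divisor~$tD$, and $w(W)=(x-T)(D)$. On divisors we have $\phi\psi=p-t$. Hence
$\phi(\psi D)+\dv(w/h)=0$, and $\epsilon(\psi[D])=(x-T)(D)/h(W)$ as well.
\end{rem}

\section{Embedding the Selmer group}\label{selmer}

From now on $k$ is a global field, and $C$ has a $k_v$-rational divisor class of
degree~$1$ for every place~$v$. For each~$v$ we embed $\ks$ in a separable
closure of~$k_v$, and we denote restriction to~$k_v$ by a subscript~$v$. The
local hypothesis is used only in the following known fact about curves
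\cite[Propositions 3.2 and~3.3]{PS}. It is also an input to~\cite{SvL}; we
include the standard argument for completeness.

\begin{lemma}\label{rational}
Every point of $J(k)$ is represented by a $k$-rational divisor, and every point
of $J(k_v)$ by a $k_v$-rational divisor.
\end{lemma}

\begin{proof}
Over $k$ or~$k_v$, let $\beta$ be the composition of the connecting maps
\[
  \HH^0(\Pic\Cs)\to\HH^1(\kappa(\Cs)^*/\ks^*)\to\HH^2(\ks^*).
\]
The second map is injective by Hilbert's Theorem~90, so $\ker\beta$ consists of
the classes that contain a rational divisor. If $\sigma D-D=\dv(u_\sigma)$, with
$u_\sigma$ locally constant in~$\sigma$, then $\beta([D])$ is represented by
$\lambda_{\sigma,\tau}=u_\sigma\sigma(u_\tau)/u_{\sigma\tau}$. The maps
$w\mapsto u_\sigma\sigma(w)$ are semilinear automorphisms of the Riemann--Roch
space of~$D$, and their matrices in a fixed basis satisfy
$A_\sigma\sigma(A_\tau)=\lambda_{\sigma,\tau}A_{\sigma\tau}$. Taking determinants
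shows that the dimension of this space kills~$\beta([D])$.

Let $P\in J(k_v)$ and let $\mathcal{A}$ be a $k_v$-rational class of degree~$1$.
For every $n\ge2g$, the integer $n+1-g$ kills both $\beta(P+n\mathcal{A})$ and
$\beta(n\mathcal{A})$, by Riemann--Roch. So $\beta(P)$ is killed by two
consecutive integers and is zero. For $P\in J(k)$ we then have $\beta(P)_v=0$ for
all~$v$, and hence $\beta(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Sections \ref{explicit} and~\ref{values} apply to $k$ and to each~$k_v$. The
global and local maps~$\epsilon$ agree, since the same $E$ and~$h$ compute both,
and we use them to identify $J[\phi]$ with $M/\mu_p$. The maps $\delta_\phi$,
$\delta_\chi$ and~$b$ commute with restriction to~$k_v$, by the naturality of
connecting maps.

By Lemma~\ref{rational}, each $P\in J(k)$ is the class of some
$D\in\Div^0_\perp C$. Define $(x-T,y)(P)$ to be the class of $(x-T,y)(D)$ in
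$\Gamma/\chi(L^*)\iota(k^*)$. Theorem~\ref{compare} says that
\begin{equation}\label{factor}
  \delta_\chi\bigl((x-T,y)(P)\bigr)=\delta_\phi(P).
\end{equation}
As $\delta_\chi$ is injective, $(x-T,y)$ is a well-defined homomorphism
on~$J(k)$. Its projection to $L^*/{L^*}^pk^*$ is $(x-T)$ by construction. All of
this holds over each~$k_v$ too.

Let $\xi\in\Sel^\phi(J,k)$. By the local form of~\eqref{factor}, each $\xi_v$
lies in the image of~$\delta_\chi$, so $b(\xi)_v=0$ by~\eqref{brauer}. Therefore
$b(\xi)=0$, and $\xi$ lies in the image of~$\delta_\chi$, again
by~\eqref{brauer}. Thus $\delta_\chi^{-1}$ defines an injective homomorphism
\[
  \Sel^\phi(J,k)\hookrightarrow\Gamma/\chi(L^*)\iota(k^*),
\]
and \eqref{factor} is the required factorization. Finally, a class~$\eta$ lies in
the image of this injection exactly when
$\delta_\chi(\eta_v)\in\delta_\phi(J(k_v))$ for all~$v$. By~\eqref{factor} and
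the injectivity of~$\delta_\chi$ over~$k_v$, this means that
$\eta_v\in(x-T,y)(J(k_v))$ for all~$v$.
\end{proof}

\end{document}
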